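\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\SEP}{{\diamond}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{On Two Online Grammars: The Approximation Ratios\\ of Sequitur and Sequential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two classical online grammar compressors: Sequitur (by Nevill-Manning and Witten) and Sequential (its refinement by Yang and Kieffer). We prove that, on strings of length $n$, the worst-case ratio between the size of the Sequitur grammar and that of the smallest grammar is $\Theta(n/\log^2 n)$. For Sequential, the ratio was known to lie between $\Omega(n^{1/3})$ and $O((n/\log n)^{3/4})$. We improve both bounds, to $\Omega(n^{2/3}/\log^2 n)$ and $O(n^{2/3}\log^{1/3} n)$, and so determine the exponent. Our upper bounds hold for every alphabet, and our lower bounds hold already for binary strings.
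\end{abstract}

\section{Introduction}

Sequitur~\cite{NW97}, published by Nevill-Manning and Witten in 1997, is one of the best-known algorithms that compress a string into a context-free grammar. It reads the input letter by letter and introduces a rule whenever a pair of adjacent symbols repeats. Yang and Kieffer~\cite{YK00} modified it so that each step reads the longest string for which a rule already exists. Their algorithm, now called Sequential, never has two nonterminals that generate the same string, and they used this property to obtain universal codes.

The standard worst-case measure for a grammar compressor is its approximation ratio, which compares the size of the output with the size of the smallest grammar for the same string. Charikar et al.~\cite{Charikar} bounded this ratio for LZ78, Bisection, Sequential, RePair, LongestMatch and Greedy, leaving a gap in every case. Bannai et al.~\cite{Bannai} closed the gaps for LZ78 and Bisection, whose ratios are $\Theta((n/\log n)^{2/3})$ and $\Theta((n/\log n)^{1/2})$ on inputs of length $n$, and posed narrowing the other gaps as an open problem. (The lower bounds for RePair and Greedy were raised to $\Omega(\log n/\log\log n)$ in~\cite{Bannai} and~\cite{Hucke}, respectively.)

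This paper is about Sequitur and Sequential. For Sequential, the bounds $\Omega(n^{1/3})$ and $O((n/\log n)^{3/4})$ of~\cite{Charikar} have, as far as we know, never been improved. The same paper is credited with a polynomial lower bound for Sequitur (see~\cite{DK24}), and we know of none above $n^{1/3}$. Its upper bound does not cover Sequitur, because the proof needs distinct nonterminals to generate distinct strings. Our results are the following.
\begin{enumerate}
\item The approximation ratio of Sequitur is $\Theta(n/\log^2 n)$. There are strings with a grammar of size $O(\log n)$ on which Sequitur outputs a grammar of size $\Omega(n/\log n)$, which is the size needed for a random binary string.
\item The approximation ratio of Sequential is $\Omega(n^{2/3}/\log^2 n)$ and $O(n^{2/3}\log^{1/3} n)$. Thus the modification of Yang and Kieffer lowers the exponent from $1$ to exactly $\frac23$.
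\item Both lower bounds hold over a binary alphabet.
\end{enumerate}

Our lower bounds develop the method that Badkobeh et al.~\cite{Badkobeh}, building on~\cite{Charikar}, used for the LZD and LZMW parsings. A prefix of the input loads the dictionary with all shifts of a marker within a run of $a$'s. A long block is then repeated, and it is parsed out of phase with all its earlier copies. Related shifting arguments appear in~\cite{Bannai}. In~\cite{Badkobeh} the prefix and the block are described by grammars of size $\Theta(n^{1/3})$. We bring this down to a polylogarithm by letting the repeated text itself create the rule that shifts the parsing of its next copy. We also follow~\cite{Badkobeh} in passing to a binary alphabet by first teaching the compressor a code. Forcing a rule by writing its string twice between separators is a device used, e.g., by De and Kempa~\cite{DK24}. The upper bound for Sequential adapts the analysis of dynamic trees by Sleator and Tarjan~\cite{ST83}.

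The rest of this section defines the two algorithms. Section~\ref{sec-sequitur} treats Sequitur and Section~\ref{sec-sequential} treats Sequential. Section~\ref{sec-binary} reduces the alphabet, and Section~\ref{sec-conclusion} closes with a consequence and open questions.

\subsection{Preliminaries.}

We write $[i..j]$ for the set of integers from $i$ to $j$, $s[i..j]$ for the corresponding substring of $s$, and $\epsilon$ for the empty string. Logarithms are binary. A \emph{grammar} for $s$ is an acyclic context-free grammar that generates only $s$ and has a start rule and exactly one rule for each nonterminal. We do not count the start symbol among the nonterminals. A \emph{symbol} is a letter or a nonterminal, and its \emph{expansion} is the string it generates. The \emph{size} of a grammar is the sum of the lengths of its right-hand sides, and $g(s)$ is the least size of a grammar for $s$. If $|s|=n$, then $g(s)\le n$ and $g(s)=\Omega(\log n)$~\cite{Charikar}. The \emph{approximation ratio} of a compressor is the maximum, over nonempty strings $s$ of length at most $n$, of the size of its output divided by $g(s)$.

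A \emph{digram} is a pair of symbols that are adjacent in a right-hand side. A grammar is \emph{irreducible}~\cite{KY00} if it has the following properties:
\begin{itemize}
\item[(P1)] no digram has two non-overlapping occurrences (so none has three occurrences);
\item[(P2)] every nonterminal is used at least twice and has a right-hand side of length at least two;
\item[(P3)] distinct symbols have distinct expansions.
\end{itemize}
Both algorithms begin with an empty start rule, append symbols to it, and use the following reductions, which we state as in~\cite{DK24}:
\begin{itemize}
\item[(R1)] if the last digram of the start rule is the right-hand side of a nonterminal, replace it by that nonterminal;
\item[(R2)] if the last digram $XY$ of the start rule has another occurrence that does not overlap it, create a rule $N\to XY$ and replace both occurrences by $N$;
\item[(R3)] if a nonterminal is used only once, substitute its right-hand side for it and delete its rule.
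\end{itemize}

\begin{definition}
\emph{Sequitur}~\cite{NW97} appends the input letters one at a time. After each letter it repeatedly performs the first applicable reduction among (R1), (R2), (R3), until none applies.
\end{definition}

\begin{definition}
The \emph{dictionary} of \emph{Sequential}~\cite{YK00} consists of all letters and the expansions of the current nonterminals. In each step, the algorithm reads the longest prefix of the unread input that belongs to the dictionary, called a \emph{phrase}, and appends the corresponding symbol. It then performs (R2) if possible, followed by (R3) if possible. The step is \emph{merging} if (R2) is performed, and \emph{plain} otherwise.
\end{definition}

The grammar of Sequitur satisfies (P1) and (P2) after each letter is processed~\cite{NW97}. The grammar of Sequential is irreducible after each step~\cite{YK00}.

\begin{example}
Consider the string $\SEP ab\SEP ab\;\SEP cab\SEP cab\;\SEP ca\SEP ca\;\SEP cab\SEP cab$, in which the eight separators $\SEP$ are different letters. On the first three groups, both algorithms create $C\to ab$, $X\to cC$, and $Y\to ca$. In the last group, Sequential reads each $cab$ as the phrase $X$. Sequitur reduces $ca$ to $Y$ before it sees $b$, and ends up creating a second nonterminal $X'\to Yb$ with expansion $cab$.
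\end{example}

\section{The Approximation Ratio of Sequitur}
\label{sec-sequitur}

In the example, the rule for $Y$ moves a boundary in $cab$ by one position, and any rules built on top of $X$ become useless. By nesting this effect, we make Sequitur learn one short string exponentially many times.

\begin{theorem}\label{thm:sequitur-lower}
The approximation ratio of Sequitur is $\Omega(n/\log^2 n)$.
\end{theorem}
\begin{proof}
Fix $k\ge1$. We construct a string $s$ of length $O(k2^k)$ with $g(s)=O(k)$ on which Sequitur creates more than $2^k$ rules. A \emph{gadget} $\langle u\rangle$ is a string $\SEP u\SEP' u$, where $u\in\{a,b,c\}^*$ and $\SEP,\SEP'$ are two further letters, its separators. Put $w_j=c(ab)^j$ and define, for $j\in[1..k]$,
$$
\begin{array}{l}
e=\langle ab\rangle,\qquad x_j=\langle w_{j-1}ab\rangle,\qquad y_j=\langle w_{j-1}a\rangle,\qquad z_j=\langle w_{j-1}ab\rangle,\\[2pt]
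t_{k+1}=\epsilon,\qquad t_j=x_j\,t_{j+1}\,y_j\,z_j\,t_{j+1},\qquad s=e\,t_1 .
\end{array}
$$
Each of these $3k+1$ gadgets has its own pair of separators, which is shared by all its copies in $s$. Together with $w_j=w_{j-1}ab$, the definitions give a grammar of size $O(k)$. The string $s$ consists of $3\cdot2^k-2$ copies of gadgets, each of length $O(k)$.

Label the copies of $t_j$ by the strings $\pi\in\{0,1\}^{j-1}$, so that the two copies of $t_{j+1}$ inside copy $\pi$ are labelled $\pi0$ and $\pi1$ from left to right. Let $x_\pi,y_\pi,z_\pi$ be the copies of $x_j,y_j,z_j$ in copy $\pi$, and let $X_\epsilon$ denote the letter $c$.

\begin{claim}
The only effect of reading a copy of a gadget $\SEP u\SEP' u$ is to create one nonterminal $N$ and to append $\SEP N\SEP' N$ to the start rule. The rules created are
$$
e:\ C\to ab,\qquad x_\pi:\ X_{\pi0}\to X_\pi C,\qquad y_\pi:\ Y_\pi\to X_\pi a,\qquad z_\pi:\ X_{\pi1}\to Y_\pi b .
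$$
\end{claim}

We prove the claim by induction over the copies, from left to right. It is clear for $e$, so consider one of $x_\pi,y_\pi,z_\pi$, with $|\pi|=j-1$ and separators $\SEP,\SEP'$. By the inductive hypothesis, the following holds when this copy is reached.
\begin{itemize}
\item The digrams without separators are exactly the right-hand sides of the nonterminals created so far.
\item Every nonterminal occurs twice in the start rule. The reductions below do not touch these occurrences, so (R3) never applies.
\item The symbols that follow $\SEP$, and those adjacent to $\SEP'$, are nonterminals created by earlier copies of the same gadget. None of them arises below. The last symbol of the start rule has only one other occurrence, which is followed by a separator different from $\SEP$. Hence no digram with a separator causes a reduction during the current copy.
\end{itemize}

We first check that reading $w_{j-1}$ after either separator leaves the single symbol $X_\pi$. After the letter $c$, the start rule ends with $X_\epsilon$. Suppose that it ends with $X_\tau$ for a proper prefix $\tau$ of $\pi$, and that $ab$ is read next. If $\tau0$ is a prefix of $\pi$, then the current copy lies between $x_\tau$ and $y_\tau$. The digram $X_\tau a$ therefore has no other occurrence, and (R1) reduces $ab$ to $C$ and then $X_\tau C$ to $X_{\tau0}$. If $\tau1$ is a prefix of $\pi$, then the current copy lies after $z_\tau$, and (R1) reduces $X_\tau a$ to $Y_\tau$ and then $Y_\tau b$ to $X_{\tau1}$. In this way we arrive at $X_\pi$.

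It remains to follow the last letters of each half of the gadget. When $x_\pi$ is reached, no nonterminal has $X_\pi$ in its right-hand side, so each half ends with $X_\pi C$. When $y_\pi$ is reached, there is no digram $X_\pi a$, so each half ends with $X_\pi a$. In $z_\pi$, the digram $X_\pi a$ is reduced to $Y_\pi$, and each half ends with $Y_\pi b$. In all three cases this final digram is new in the first half, and its repetition in the second half triggers (R2). This proves the claim.

Sequitur thus creates $3\cdot2^k-2$ rules, and its ratio on $s$ is $\Omega(2^k/k)$. Given $n$, we can choose $k$ so that $|s|\le n$ and $2^k=\Theta(n/\log n)$, which gives the theorem.
\end{proof}

On these strings only one digram is repeated at any moment and no rule is ever underused. The bound therefore does not depend on the order in which an implementation enforces (P1) and (P2).

Both of our upper bounds use the following known fact, whose short proof we recall.

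\begin{lemma}[\cite{Charikar,KP18}]\label{lem:marks}
One can mark at most $g(s)$ positions of $s$ so that every nonempty substring has an occurrence containing a marked position. In particular, $s$ has at most $g(s)\ell$ distinct substrings of length $\ell$.
\end{lemma}
\begin{proof}
For each rule of a smallest grammar, fix one node of the derivation tree at which it is applied, and mark the first position of each child of that node. Given an occurrence of a substring, take the lowest internal node that covers it. The occurrence contains the first position of a child of this node, so the corresponding occurrence below the fixed node of the same rule contains a mark.
\end{proof}

\begin{theorem}\label{thm:sequitur-upper}
Let $s$ be a string of length $n\ge2$ over any alphabet. Every grammar for $s$ that satisfies \textup{(P1)} and \textup{(P2)} has size $O(g(s)\cdot n/\log^2 n)$. Hence the approximation ratio of Sequitur is $\Theta(n/\log^2 n)$.
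\end{theorem}
\begin{proof}
Let $g=g(s)$ and $\lambda=\lceil\frac18\log n\rceil$. By (P2), the size is at most one plus twice the number of digram occurrences, so it suffices to count these.

We treat long digrams as in~\cite{Charikar,KY00}. Let $T$ be the total length of the expansions of all nonterminals. The expansions of all symbol occurrences in the right-hand sides have total length $n+T$, and this is at least $2T$ by (P2). Hence $n+T\le2n$. Each symbol occurrence lies in at most two digram occurrences, so at most $4n/\lambda$ of the latter expand to more than $\lambda$ letters.

For short digrams, define the \emph{shape} of a symbol as its derivation tree with the labels of the internal nodes erased. Distinct symbols have distinct shapes. Indeed, by induction on the height, two nonterminals of the same shape have the same right-hand side, and so coincide by (P1) and (P2). Thus a digram that expands to $\ell$ letters is determined by its expansion and an ordered tree with $\ell$ leaves and no unary nodes. Such a tree has fewer than $2\ell$ nodes and is described by fewer than $4\ell$ parentheses, so there are at most $16^\ell$ of them. By Lemma~\ref{lem:marks}, at most $g\lambda^2 16^\lambda=O(g\sqrt n\log^2 n)$ distinct digrams expand to at most $\lambda$ letters, and each occurs at most twice.

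The size is therefore $O(n/\log n+g\sqrt n\log^2 n)$. Since $g=\Omega(\log n)$, this is $O(gn/\log^2 n)$.
\end{proof}

\section{The Approximation Ratio of Sequential}
\label{sec-sequential}

Throughout this section we use (P3) to identify a symbol with its expansion, and we write digrams as pairs of strings. Sequential cannot learn one string many times. Instead, we make it combine $O(m)$ dictionary strings into $\Omega(m^2)$ different digrams.

\begin{theorem}\label{thm:sequential-lower}
The approximation ratio of Sequential is $\Omega(n^{2/3}/\log^2 n)$.
\end{theorem}
\begin{proof}
Let $m\ge16$ be a power of two. We construct a string $s$ of length $\Theta(m^3)$ with $g(s)=O(\log^2 m)$ on which the output has size $\Omega(m^2)$. The letters are $a$, $b$, $c_0,\ldots,c_3$, and separators. In this proof, every occurrence of $\SEP$ stands for a different separator.

The idea is as follows. A prefix $s'$ teaches the algorithm the shifts of $b$ within a run of $a$'s, doubling their length at each stage. The rest of $s$ is periodic. There the phrases alternate between a shift and the longest known power of $a$, so that the offset of the parsing rotates modulo $m$. The rotation stops just before it closes up. At that point the algorithm is made to learn a slightly longer power of $a$, and then all shifts can be used again.

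For a power of two $\ell\le m$ and $x\in[0..\ell{-}1]$, put
$$
\delta_{\ell,x}=a^xba^{\ell-1-x},\qquad L_{\ell,x}=a^\ell\delta_{\ell,x},\qquad R_{\ell,x}=\delta_{\ell,x}a^\ell ,
$$
and let $L_{\ell,\ell}=\SEP$. For $x<\ell<m$ we have $R_{\ell,x}=\delta_{2\ell,x}$ and $L_{\ell,x}=\delta_{2\ell,\ell+x}$. Define
$$
\begin{array}{l}
f_\ell=\SEP\prod_{x=0}^{\ell-1}(L_{\ell,x}L_{\ell,x}),\qquad
f'_\ell=\SEP\prod_{x=0}^{\ell-1}(R_{\ell,x}L_{\ell,x+1}R_{\ell,x}L_{\ell,x}),\qquad
e_i=\SEP a^i\SEP a^i,\\[4pt]
s'=(f_1f'_1e_2)(f_2f'_2e_4)\cdots(f_{m/2}f'_{m/2}e_m)\,f_m\,e_{2m}\,e_{2m+4}\,\SEP,\\[4pt]
y_\tau=a^{3m+\tau}b\,(a^{4m-1}b)^{m/4-2}\,a^{3m+7-\tau}c_\tau\quad\text{for }\tau\in[0..3],\\[4pt]
s=s'\,(y_0y_1y_2y_3)^{m/16}.
\end{array}
$$
Then $|s'|=O(m^2)$ and $|s|=\Theta(m^3)$. Joining adjacent runs of $a$'s gives
$$
\begin{array}{l}
f_\ell=\SEP\,a^\ell ba^{2\ell-1}b\,(a^{2\ell}ba^{2\ell-1}b)^{\ell-1},\\[2pt]
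f'_\ell=\SEP\,(ba^{3\ell}ba^{\ell-2}ba^{3\ell-1}ba^\ell)^{\ell-1}\,ba^\ell\,\SEP\,a^{\ell-1}ba^{3\ell-1}b,
\end{array}
$$
where the parenthesized factors are absent for $\ell=1$. So $s$ is built from letters by $O(\log m)$ concatenations and powers with exponents $O(m)$. Repeated squaring yields $g(s)=O(\log^2 m)$.

We now follow the algorithm. Call a digram \emph{new} if it has no other occurrence when it is formed. Two observations apply throughout. First, every merging step below directly follows a plain step, and then (R3) does not apply: the two steps append the two symbols of the digram, and (R2) removes two copies of the digram and adds one. Second, every nonterminal below has the form $a^i$ or $a^xba^y$. Hence, when the unread input begins with $a^xb$ and no dictionary string does, the phrase is a power of $a$.

\paragraph{The prefix.}
Let $D_\ell$ consist of all letters and of all strings $a^j$ and $\delta_{j,x}$ with $j\le\ell$ a power of two. We show by induction that, when $f_\ell$ is reached, the dictionary is $D_\ell$ and the symbol $a^\ell$ is adjacent only to separators. For $\ell=1$ this holds because the grammar is empty. Assume it for $\ell$, and drop the first subscript of $\delta$, $L$, $R$. For $x<\ell$, the longest string in $D_\ell$ that begins with $a^xb$ is $\delta_x$. For $x\ge\ell$ there is no such string.

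When the factor $L_xL_x$ of $f_\ell$ is reached, the dictionary has gained only $L_0,\ldots,L_{x-1}$. So the factor is parsed as $a^\ell,\delta_x,a^\ell,\delta_x$. Let $Z$ be the preceding symbol, which is $L_{x-1}$ or, for $x=0$, a separator. The digrams $(Z,a^\ell)$, $(a^\ell,\delta_x)$, $(\delta_x,a^\ell)$ are new. The fourth step repeats $(a^\ell,\delta_x)$ and creates $L_x$. The factor leaves the symbols $L_x,L_x$ in the start rule.

When the factor $R_xL_{x+1}R_xL_x$ of $f'_\ell$ is reached, the dictionary has gained $L_0,\ldots,L_{\ell-1}$ and $R_0,\ldots,R_{x-1}$. No dictionary string begins with $a^{2\ell}$, so the factor is parsed as
$$\delta_x,\ a^\ell,\ L_{x+1},\ \delta_x,\ a^\ell,\ L_x .$$
Again the preceding symbol $Z$ is $L_{x-1}$ or a separator. So far, the symbols $L_y$ are adjacent only to symbols $L_{y'}$, $R_{y'}$ and separators, and $a^\ell$ is adjacent to a non-separator only in the rules of the $L_y$ and $R_y$. Thus $(Z,\delta_x)$, $(\delta_x,a^\ell)$, $(a^\ell,L_{x+1})$, $(L_{x+1},\delta_x)$ are new. The fifth step repeats $(\delta_x,a^\ell)$ and creates $R_x$, and the sixth forms the new digram $(R_x,L_x)$. The factor leaves $R_x,L_{x+1},R_x,L_x$ in the start rule.

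Finally, $e_{2\ell}$ is parsed as $\SEP,a^\ell,a^\ell,\SEP,a^\ell,a^\ell$ and creates $a^{2\ell}$, which completes the induction.

In the same way, $f_me_{2m}e_{2m+4}$ creates $L_{m,0},\ldots,L_{m,m-1}$, then $a^{2m}$, and then $a^{2m+4}$ from the digram $(a^{2m},a^4)$. So after $s'$, for $x\in[0..2m{-}1]$, the longest dictionary string that begins with $a^xb$ is
$$
M_x=a^x\,b\,a^{m-1-(x\bmod m)},
$$
and for $x\ge2m$ there is no such string.

\paragraph{The periodic part.}
Split the rest of $s$ into \emph{phases} $q=0,\ldots,m/8-1$. Phase $q$ is the factor $y_\rho y_{\rho+1}$ with $\rho=2q\bmod4$. We show that the following invariant holds at the beginning of phase $q$:
\begin{itemize}
\item the dictionary strings containing $b$ are the same as after $s'$, and the longest power of $a$ in the dictionary is $u=a^{2m+4+8q}$;
\item $u$ is followed only by separators and letters $c_\tau$, and it is preceded only by separators and symbols $M_x$ with $x\bmod4\notin\{\rho,\rho+1\}$;
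\item no digram $(a^8,c_\tau)$ occurs.
\end{itemize}
This is true for $q=0$. Assume it for $q$, and put $d=m-4-8q$ and $h=m/4-1$. Then $|u|=3m-d$, $4\le d\le m-4$, and $d\equiv4\pmod 8$. Each $y_\tau$ contains $h$ letters $b$.

Fix $\tau\in\{\rho,\rho+1\}$, and define $x_0=\tau$ and $x_{j+1}=(x_j\bmod m)+d$, so that $x_j<2m$ for all $j$. If the unread part of $y_\tau$ begins with $a^{3m+(x_j\bmod m)}b$, then the next two phrases are $u$ and $M_{x_{j+1}}$. This condition holds for $j=0$ at the beginning of $y_\tau$. It holds for $j=1,\ldots,h-1$ in turn, because $M_{x_j}$ leaves unread
$$(4m-1)-(m-1-(x_j\bmod m))=3m+(x_j\bmod m)$$
letters of the following run. Now $x_j\equiv\tau+jd\pmod m$, and $d$ has additive order $m/4=h+1$ modulo $m$. Hence $x_1,\ldots,x_h$ are distinct and congruent to $\tau$ modulo $4$, and $x_h\bmod m=m+\tau-d$. So $M_{x_h}$ takes $d-1-\tau$ letters from the last run of $y_\tau$ and leaves $3m+8-d=|u|+8$. The parsing of $y_\tau$ is therefore
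$$
u,\ M_{x_1},\ u,\ M_{x_2},\ \ldots,\ u,\ M_{x_h},\ u,\ a^8,\ c_\tau .
$$

The $2h$ symbols $M_x$ used in the phase are distinct and have $x\bmod4\in\{\rho,\rho+1\}$. By the invariant, all digrams formed in the phase are new until $(u,a^8)$ is formed for the second time. That step creates $u'=ua^8$ and destroys the digram $(a^8,c_\rho)$. The last step of the phase forms the new digram $(u',c_{\rho+1})$. The two occurrences of $u'$ are followed by $c_\rho$ and $c_{\rho+1}$, and they are preceded by symbols $M_x$ with $x\bmod4\in\{\rho,\rho+1\}$. The next phase uses the other two residues, so the invariant holds for $q+1$.

Each of the $m/8$ phases leaves $2h$ symbols $M_x$ in the start rule for good. Thus the output has size $\Omega(m^2)$, and the ratio on $s$ is $\Omega(m^2/\log^2 m)$. Choosing $m=\Theta(n^{1/3})$ completes the proof.
\end{proof}

The upper bound of~\cite{Charikar} uses only irreducibility. A string with a grammar of size $g$ has $O(gr^2)$ distinct substrings of length at most $r$, and each can be split into a digram in fewer than $r$ ways. The resulting count $O(gr^3)$ leads to the exponent $\frac34$. We show that a greedy parser cannot realize so many splits. First we relate the size of the grammar to the parsing, using the description of merging steps from~\cite{YK00}.

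\begin{lemma}\label{lem:runs}
Let $p_1,\ldots,p_z$ be the phrases of Sequential on $s$. Let $\Pi$ be the number of distinct pairs $(p_i,p_{i+1})$, and let $K$ be the number of nonterminals in the output. Then:
\begin{enumerate}
\item[\textup{(a)}] a string that has been a phrase remains in the dictionary until the end;
\item[\textup{(b)}] the $K$ nonterminals expand to distinct strings that have pairwise disjoint occurrences in $s$;
\item[\textup{(c)}] the output has size at most $2\Pi+5K+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G_i$ be the grammar after step $i$. Suppose that step $i$ is plain and steps $i+1,\ldots,j$ are merging. We claim that $G_i$ contains an occurrence of the symbol sequence $p_i,\ldots,p_j$ that avoids the last symbol of the start rule, and that $G_j$ arises from $G_i$ by replacing both this occurrence and that last symbol by a new nonterminal $N\to p_i\cdots p_j$.

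For $j=i+1$ this is (R2), and we saw above that (R3) does not apply. For larger $j$, the nonterminal $N'$ created in step $j-1$ occurs exactly twice in $G_{j-1}$, once at the end of the start rule. So the second occurrence of the digram $(N',p_j)$ begins at the other copy of $N'$, and $p_j\ne N'$ because the two occurrences do not overlap. Then (R2) creates $N\to N'p_j$ and (R3) eliminates $N'$, which proves the claim.

Thus a nonterminal can be deleted only in the step right after its creation, and in that case it is not the phrase of this step. This gives (a). Each maximal run of merging steps leaves exactly one nonterminal, with expansion $p_i\cdots p_j$, and the intervals $[i..j]$ of different runs are disjoint. Together with (P3), this gives (b).

Call a digram occurrence \emph{irregular} if the digram is not of the form $(p_i,p_{i+1})$. A maximal run creates at most three irregular occurrences, namely those containing $N$, and the plain step after it creates at most one. Other steps create none. By (P1), the output has at most $2\Pi+4K$ digram occurrences. It has $K+1$ rules, and (c) follows.
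\end{proof}

To bound $\Pi$, we view the phrases as jumps between positions. A \emph{walk} on a set $V$ of integers is a strictly increasing sequence of elements of $V$. Given a sequence of walks, call a jump from $u$ to $v$ in one of them a \emph{switch} if no earlier walk jumps from $u$, or if the latest one that does so jumps to a node other than $v$. The next lemma is a form of the heavy-edge argument of Sleator and Tarjan~\cite{ST83}.

\begin{lemma}\label{lem:walks}
If a sequence of $P$ walks on $V$ has $E$ switches, then at most $E+2(E+P)(1+\log|V|)$ distinct triples $(u,v,w)$ occur as consecutive nodes of a walk.
\end{lemma}
\begin{proof}
We maintain a forest on $V$, initially without edges. Just before a walk, for each of its switches from $u$ to $v$, we delete the edge from $u$ to its parent, if there is one, and insert an edge making $v$ the parent of $u$. Parents are larger than their children, so no cycle arises. The walk then follows an upward path of the forest. Whenever it passes through $u,v,w$, we set $\mathit{last}(v)=u$. Call this an \emph{update} if $\mathit{last}(v)$ was undefined or different from $u$.

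Suppose that a triple $(u,v,w)$ occurs for the first time and causes no update. Then the previous triple with middle node $v$ was $(u,v,w')$ with $w'\ne w$, so there has been a switch at $v$ since then. Hence the number of distinct triples is at most $E$ plus the number of updates.

The \emph{weight} of a node is the number of nodes in its subtree. A child, and the edge to its parent, are \emph{heavy} if the child has more than half of the weight of the parent, and \emph{light} otherwise. A node has at most one heavy child, and an upward path has at most $\log|V|$ light edges. Let $\Phi$ be the number of nodes $v$ that have a heavy child which is not $\mathit{last}(v)$. Initially $\Phi=0$.

Compare a forest $F$ with the forest obtained from it by inserting an edge from a root $u$ to a node $v$. The insertion adds the same amount to the weights of $v$ and its ancestors, and changes no other weight. So the edges on the path from $v$ to its root that are heavy in $F$ remain heavy. The heavy child can therefore change only at $v$ and at the upper ends of the edges of this path that are light in $F$. A deletion is an insertion in reverse, so either operation raises $\Phi$ by at most $1+\log|V|$. There are at most $2E$ such operations.

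At most $P\log|V|$ updates use a light edge from $u$ to $v$, and each raises $\Phi$ by at most one. Every other update lowers $\Phi$ by one. Since $\Phi\ge0$, there are at most $2P\log|V|+2E(1+\log|V|)$ updates in total.
\end{proof}

\begin{theorem}\label{thm:sequential-upper}
On a string $s$ of length $n\ge2$ over any alphabet, Sequential outputs a grammar of size $O(g(s)^{1/3}n^{2/3}\log n)$. Hence its approximation ratio is $O(n^{2/3}\log^{1/3}n)$.
\end{theorem}
\begin{proof}
Let $g=g(s)$ and $r=\lceil(n/g)^{1/3}\rceil$. Call a string \emph{short} if its length is at most $r$, and \emph{long} otherwise. By Lemmas~\ref{lem:marks} and~\ref{lem:runs}(b), the output has at most $gr^2$ short and at most $n/r$ long nonterminals, so $K\le gr^2+n/r$.

For each $q\ge0$ with $(q+2)r\le n$, call $s[qr{+}1..(q{+}1)r]$ a \emph{block} and $s[qr{+}1..(q{+}2)r]$ its \emph{window}. The blocks cover all but at most $2r$ positions. Mark positions as in Lemma~\ref{lem:marks}, and let $V$ be the set of positions at distance less than $2r$ from a mark. Then $|V|\le\min(4gr,n)$. For each window, choose an occurrence of the same string that lies inside $V$.

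A long phrase that starts in a block is the last phrase to start there, so the short phrases starting in a block are consecutive. If there are any, take their starting positions and the position just after the last of them. All these positions lie in the window. Translating them to the chosen occurrence gives a walk on $V$. Going through the blocks from left to right, we obtain $P\le n/r$ walks.

If a walk jumps from $u$ to $v$, then the corresponding phrase equals $s[u..v{-}1]$. Moreover, the input that was unread before this phrase begins with $s[u..u{+}r{-}1]$, because these $r$ letters lie in the window. Suppose that a later walk jumps from $u$ to $v'$. At that time $s[u..v{-}1]$ is again a prefix of the unread input, and by Lemma~\ref{lem:runs}(a) it is still in the dictionary. The longest match is chosen, so $v'\ge v$. Hence the targets of the jumps from $u$ form a non-decreasing sequence in $[u{+}1..u{+}r]$, and the number of switches is $E\le r|V|\le4gr^2$.

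If two consecutive phrases are short and start in the same block, then they correspond to a triple $(u,v,w)$ of a walk, and the triple determines both phrases. In any other pair, the first phrase is long, or is the last short phrase starting in its block, or starts outside the blocks. There are at most $2n/r+2r$ such pairs. Lemma~\ref{lem:walks} now gives $\Pi=O((gr^2+n/r)\log n)$.

Since $g\le n$, both $gr^2$ and $n/r$ are $O(g^{1/3}n^{2/3})$, and the size bound follows from Lemma~\ref{lem:runs}(c). The ratio on $s$ is thus $O((n/g)^{2/3}\log n)$, and $g=\Omega(\log n)$.
\end{proof}

\section{Binary Strings}
\label{sec-binary}

Our hard strings use $\Theta(\log n)$ letters. The following reduction is modelled on the one given for LZD and LZMW in~\cite{Badkobeh}. We use codewords of different lengths, so that frequent letters can be encoded at constant cost.

\begin{lemma}\label{lem:binary}
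Let $\Sigma=\{a_1,\ldots,a_\sigma\}$, and let $\phi$ be the morphism with $\phi(a_i)=10^i1$. There is a binary string $t$ of length $O(\sigma^2)$ such that, for every nonempty $s\in\Sigma^*$, we have $g(t\,\phi(s))\le g(s)+O(\sigma)$, and each of Sequitur and Sequential outputs at least as large a grammar on $t\,\phi(s)$ as on $s$.
\end{lemma}
\begin{proof}
Put $v_i=10^i$, $q_i=v_i1=\phi(a_i)$, and
$$
t=(v_1v_1\,v_2v_2\cdots v_{\sigma+3}v_{\sigma+3})\cdot\prod_{i=1}^{\sigma}(v_{\sigma+2}\,q_i\,v_{\sigma+3}\,q_i)\cdot v_{\sigma+1}.
$$
Let $V_0$ denote the letter $1$. Let $G_t$ be the grammar with the rules $V_i\to V_{i-1}0$ for $i\in[1..\sigma{+}3]$ and $Q_i\to V_i1$ for $i\in[1..\sigma]$, whose start rule is the expression for $t$ written in capitals. It has size $O(\sigma)$. For a grammar $G$ over $\Sigma$, let $G_t\circ G$ be obtained by renaming each $a_i$ to $Q_i$, uniting the rules of the two grammars, and concatenating their start rules. If $G$ generates $s$, then $G_t\circ G$ generates $t\,\phi(s)$, which proves the first assertion.

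\begin{claim}
On input $t\,\phi(s)$, both algorithms hold the grammar $G_t$ after reading $t$.
\end{claim}
\begin{proof}
Cut $t$ into \emph{pieces}: split each $v_i$ in the first parentheses into $v_{i-1}$ and $0$, split each $q_i$ into $v_i$ and $1$, and keep the remaining factors $v_j$ whole. Suppose that we append the symbols of the pieces one at a time and perform (R2) whenever possible.

The factor $v_iv_i$ appends $V_{i-1},0,V_{i-1},0$. For $i>1$, the first of these completes a triple $V_{i-1}V_{i-1}V_{i-1}$, whose two digrams overlap. The next two digrams are new, and the last symbol creates $V_i$. The factor $v_{\sigma+2}q_iv_{\sigma+3}q_i$ appends $V_{\sigma+2},V_i,1,V_{\sigma+3},V_i,1$. The first five digrams are new, and the last symbol creates $Q_i$. The final digram $Q_\sigma V_{\sigma+1}$ is new. So this process builds $G_t$, and (R3) never applies.

Sequential carries out this process, because the pieces are its phrases. Indeed, all expansions of nonterminals begin with $10$, and the last letter of each $q_i$ is followed by $1$. A piece $v_j$ is either followed by $0$ at a time when $v_{j+1}$ is not in the dictionary, or followed by $1$ at a time when $q_j$ is not. As the dictionary is closed under taking nonempty prefixes, no piece can be extended.

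Sequitur reads a piece $v_j$ by passing through $V_0,V_1,\ldots,V_j$ using (R1). It agrees with the process provided that, for the preceding symbol $Z$, no digram $ZV_h$ with $h<j$ occurs elsewhere. We check the possible values of $Z$. If $Z$ is a letter, it is followed elsewhere by no $V_h$. If $Z=V_j$, in the first parentheses, it has been followed only by $V_j$. If $Z$ is $V_{\sigma+2}$, $V_{\sigma+3}$ or some $Q_i$, after the first parentheses, then $j\le\sigma+2$, and every digram $ZV_h$ present has $h\ge\sigma+2$.
\end{proof}

We now show by induction that the run on $t\,\phi(s)$ holds $G_t\circ G$ whenever the run on $s$ holds $G$. The last symbol $Z$ of the start rule of $G_t\circ G$ is $V_{\sigma+1}$, some $Q_i$, or a nonterminal of $G$. In each case no digram $ZV_h$ with $h\le\sigma$ occurs. So Sequitur, reading $\phi(a_i)$, arrives at the symbol $Q_i$ without changing anything else. Sequential reads the image of the next phrase of $s$. This is because $\phi$ is a prefix code, and any $v_j$ that matches is shorter than the next codeword, which is in the dictionary.

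The subsequent reductions are the same in the two runs. No digram of the renamed $G$ occurs in $G_t$. The digram that joins the two start rules occurs only once, since elsewhere $V_{\sigma+1}$ is followed only by $0$, $V_{\sigma+1}$ and $V_{\sigma+2}$. Finally, every $V_i$ and $Q_i$ is used twice within $G_t$, so (R3) never applies to them. This completes the induction, and $G_t\circ G$ is at least as large as $G$.
\end{proof}

\begin{theorem}\label{thm:binary}
Even on binary strings, the approximation ratio of Sequitur is $\Omega(n/\log^2 n)$ and that of Sequential is $\Omega(n^{2/3}/\log^2 n)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:binary} with $a_1=a$ and $a_2=b$. For the string of Theorem~\ref{thm:sequitur-lower} we have $\sigma=O(k)$, and a gadget contains at most four letters other than $a$ and $b$. So the image of a gadget has length $O(k)$. The binary string has length $O(k2^k)$ and a grammar of size $O(k)$, while the output of Sequitur has size $\Omega(2^k)$.

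For the string of Theorem~\ref{thm:sequential-lower} we have $\sigma=O(\log m)$, and letters other than $a$ and $b$ occur $O(m)$ times in total. The binary string has length $O(m^3)$ and a grammar of size $O(\log^2 m)$, while the output of Sequential has size $\Omega(m^2)$. We choose $k$ and $m$ as before.
\end{proof}

\section{Concluding Remarks}
\label{sec-conclusion}

Our strings also bear on entropy bounds. Ochoa and Navarro~\cite{ON19} showed that entropy coding of any irreducible grammar attains the high-order empirical entropy of the input, up to a lower-order term. This does not extend to Sequitur. In our binary string for Sequitur, all but $O(n/\log n)$ letters equal the letter seven positions earlier, since $|\phi(ab)|=7$. Its empirical entropy of order seven is therefore $o(1)$ bits per letter. Yet the output uses $\Omega(n/\log n)$ distinct nonterminals, so zeroth-order entropy coding of its right-hand sides takes $\Omega(n)$ bits. It would be interesting to know whether a similar failure can occur on typical outputs of a stationary ergodic source.

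We have determined the ratio of Sequitur up to a constant factor, but our two bounds for Sequential still differ by a factor of $\log^{7/3}n$. On the lower side, the periodic part of our string has a grammar of size $O(\log n)$, and only the prefix uses $\Theta(\log^2 n)$ symbols in our description. On the upper side, a factor of $\log n$ comes from Lemma~\ref{lem:walks}. We leave open whether the ratio of Sequential is $\Theta((n/\log n)^{2/3})$, as it is for LZ78.

\end{document}
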